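# Factorization of the Thompson-Higman groups by integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birget proved that every element $\varphi$ of the Thompson-Higman group $G_{k,1}$ is, in exactly one way, a product $\pi f$ with $\pi$ length preserving and $f \in F_{k,1}$, and likewise for $T_{k,1}$. We obtain existence and uniqueness in one step: on the unit interval the factorization is equivalent to the equation $f'=\varphi'$, so $f(x)=\int_0^x\varphi'$. This also gives short proofs of Birget's results on other complements of $F_{k,1}$, and of the $\#\mathcal P$-hardness of the factorization.

## 1. Introduction

Thompson's groups $F \subset T \subset V$, and their generalizations $F_{k,1}\subset T_{k,1}\subset G_{k,1}$, have two standard descriptions: by tables of words, and by piecewise affine maps of an interval [2, 3, 5]. Working with tables, Birget [1] introduced the subgroups $\mathit{lp}G_{k,1}$ and $\mathit{lp}T_{k,1}$ of length preserving elements. His main result [1, Theorem 3.2] gives the unique factorizations

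$$G_{k,1}=\mathit{lp}G_{k,1}\cdot F_{k,1}=F_{k,1}\cdot \mathit{lp}G_{k,1},\qquad T_{k,1}=\mathit{lp}T_{k,1}\cdot F_{k,1}=F_{k,1}\cdot \mathit{lp}T_{k,1}.$$

His proof has four ingredients:

1. Length preserving elements are represented as permutations of the words of one length.
2. From this, a lemma shows that $\mathit{lp}G_{k,1}\cap F_{k,1}$ is trivial, which gives uniqueness.
3. The table of $\varphi$ is refined until all its outputs have the same length.
4. The inputs of the refined table are ranked, which gives existence.

We replace these by the chain rule and the fundamental theorem of calculus. The proof makes no auxiliary choices, and it gives the factors by a formula. They have no more affine pieces than $\varphi$, whereas step 3 can enlarge a table exponentially.

The original proof is already short, so the simplification lies more in the number of ideas than in the number of lines. Also, converting our factors back into tables takes a subdivision comparable to step 3. That subdivision belongs to the standard equivalence of the two descriptions, which we prove in Section 2. The factorization argument itself does not use it.

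**Related work.** The closest argument known to us is Lacourte's [4, Proposition 2.5]. He decomposes piecewise continuous bijections of $[0,1)$ into an interval exchange and a homeomorphism, choosing the homeomorphism to match the lengths of the images of the pieces. Our integral performs the same matching. His proposition does not address uniqueness or the Thompson-Higman groups.

We also recall that Tanner [6] describes Stein's groups as Zappa-Szép products of this kind. We have not checked that passage or compared its proof with ours, and we claim no novelty for the extension to Stein's groups in Section 3. Straightening a measure by its distribution function is classical. What we contribute is the derivation of Birget's theorem, and of its companions in Sections 4 and 5, from the one equation $f'=\varphi'$.

**Definition of the groups**

Fix integers $k\ge 2$ and $r\ge1$, and let $D=\mathbb Z[1/k]$. Birget's theorem concerns $r=1$; other values of $r$ will be useful in Section 4.

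**Definition 1.1.** The group $G_{k,r}$ consists of the bijections $\varphi$ of $[0,r)$ with the following property. There is a finite partition of $[0,r)$ into *pieces* $[a,b)$, with $a,b\in D$, on each of which
$$\varphi(x)=k^e x+c \qquad (e\in\mathbb Z,\ c\in D).$$
The subgroup $F_{k,r}$ consists of the increasing elements. The subgroup $T_{k,r}\supset F_{k,r}$ consists of the elements that preserve the cyclic order of $[0,r)$.

Maps act on the left. An element of $F_{k,r}$ is an increasing bijection of $[0,r)$, so it is continuous and fixes $0$.

We write $\varphi'$ for the right derivative, which is a positive step function. Every element is affine and increasing immediately to the right of each point, so the chain rule $(\varphi\psi)'=(\varphi'\circ\psi)\,\psi'$ holds everywhere. Hence
$$\mathit{lp}G_{k,r}=\{\pi\in G_{k,r}:\pi'=1\},\qquad \mathit{lp}T_{k,r}=T_{k,r}\cap \mathit{lp}G_{k,r}$$
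are subgroups.

**Overview:** Section 2 checks that for $r=1$ these are the groups of [1]. Section 3 proves the factorization theorem. Sections 4 and 5 are applications.

## 2. Tables and the subgroups of $G_{k,1}$

Let $A=\{0,\dots,k-1\}$. A *prefix code* is a set of words over $A$, none of which is a prefix of another. A *table* is a bijection $p\mapsto q$ between two finite maximal prefix codes. It acts on all sufficiently long words by $pz\mapsto qz$.

The group used in [1] consists of the tables under composition, two tables being identified when they agree on all sufficiently long words. Its subgroups $F$, $T$ and $\mathit{lp}G$ consist of the tables that preserve, respectively, the dictionary order, the cyclic dictionary order, and the length of words.

For a word $w$, let $I_w=[0.w,\ 0.w+k^{-|w|})$, where $0.w$ is read in base $k$. The following is well known.

**Lemma 2.1.** *Let a table act on $[0,1)$ by sending $I_p$ onto $I_q$ by the increasing affine map, for each entry $p\mapsto q$. This identifies the group of tables with $G_{k,1}$, and its three subgroups with $F_{k,1}$, $T_{k,1}$ and $\mathit{lp}G_{k,1}$.*

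**Proof.** Two intervals $I_u, I_v$ are nested if one word is a prefix of the other, and disjoint otherwise. So finite maximal prefix codes correspond to finite partitions of $[0,1)$ into such intervals, and the dictionary order becomes the left-to-right order.

The map of a table sends $I_{pz}$ affinely onto $I_{qz}$. Thus it carries the same information as the action on long words, and we get an injective homomorphism into $G_{k,1}$. The slope on $I_p$ is $k^{|p|-|q|}$. Hence the three subgroups correspond as stated.

For surjectivity, let $\varphi\in G_{k,1}$. Take $n$ so large that each $I_w$ with $|w|=n$ lies in a piece, and $c\in k^{e-n}\mathbb Z$ for every piece. Then $\varphi(I_w)=[jk^{e-n},(j+1)k^{e-n})$ for an integer $j$. This interval lies in $[0,1)$, so it is some $I_v$. The pairs $w\mapsto v$ form a table for $\varphi$. $\Box$

## 3. Factorization of $G_{k,1}$ and $T_{k,1}$

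**Theorem 3.1.**

- *Every $\varphi\in G_{k,r}$ can be written in exactly one way as $\varphi=\pi f$ with $\pi\in \mathit{lp}G_{k,r}$ and $f\in F_{k,r}$. The second factor is*
$$f(x)=\int_0^x\varphi'(t)\,dt. \tag{1}$$
- *The factorization $G_{k,r}=F_{k,r}\cdot \mathit{lp}G_{k,r}$ also holds, with unique factors.*
- *Both statements hold for $T_{k,r}$, with $\mathit{lp}T_{k,r}$ in place of $\mathit{lp}G_{k,r}$.*

**Proof.** For any $f\in F_{k,r}$,
$$\varphi f^{-1}\in \mathit{lp}G_{k,r}\quad\Longleftrightarrow\quad f'=\varphi'\quad\Longleftrightarrow\quad f \text{ is given by (1)}.$$
The first equivalence holds because $\varphi f^{-1}$ has slope $\varphi'(x)/f'(x)$ at $f(x)$. The second holds because $f$ is continuous and piecewise affine, with $f(0)=0$.

The function (1) does belong to $F_{k,r}$. Its value at $x$ is the total length of $\varphi([0,x))$, so it increases continuously from $0$ to $r$ and takes values in $D$ at the endpoints of the pieces of $\varphi$. On each piece it is affine with the same slope as $\varphi$. This proves the first statement.

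For the second, apply the first to $\varphi^{-1}$ and invert. For the third, if $\varphi\in T_{k,r}$ then $\varphi f^{-1}$ and $f^{-1}\varphi$ lie in $T_{k,r}$ for every $f\in F_{k,r}$. $\Box$

By Lemma 2.1, the case $r=1$ is the whole of [1, Theorem 3.2].

**Remarks.**

(1) The proof applies word for word to Stein's groups [5]. There the slopes lie in any subgroup $\Lambda$ of $\mathbb R_{>0}$, the set $D$ is any additive subgroup of $\mathbb R$ with $\Lambda D=D$, and $0<r\in D$. The slope-one subgroup can then contain irrational rotations, so it need not be a union of finite symmetric groups, and the argument of [1] is unavailable.

(2) A reader who prefers to stay with tables can also get existence and uniqueness in one step, without Lemma 2.1, by solving for the other factor. Let $n$ be large enough that $\varphi$ is defined on $A^n$. The length preserving elements defined on $A^n$ are the permutations $\sigma$ of $A^n$. We have $\varphi\sigma\in F_{k,1}$ iff $\sigma$ sorts the list $(\varphi(w))_{w\in A^n}$, and a list of distinct words has exactly one sorting permutation. This holds for all large $n$, so exactly one $\sigma\in \mathit{lp}G_{k,1}$ satisfies $\varphi\sigma\in F_{k,1}$. This variant is a condensed form of Birget's ranking argument.

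## 4. Other complements of $F_{k,1}$

For a finite maximal prefix code $P$, let $S_P\subset G_{k,1}$ consist of the elements having a table that permutes $PA^n$ for some $n$. The next result is [1, Theorems 4.1 and 4.4]. Its first part is just Theorem 3.1 on a longer interval.

**Theorem 4.1.** *Let $P$ and $Q$ be finite maximal prefix codes.*

*(1) $S_P$ is a subgroup, and there are unique factorizations*
$$G_{k,1}=S_P\cdot F_{k,1},\qquad T_{k,1}=(S_P\cap T_{k,1})\cdot F_{k,1}.$$

*(2) $S_P=S_Q$ iff $PA^m=QA^n$ for some $m,n\geq 0$.*

*(3) If $S_P\ne S_Q$, then $\langle S_P,S_Q\rangle\cap F_{k,1}$ is infinite.*

**Proof.** (1) Let $r=|P|$, and let $h_P:[0,1)\to[0,r)$ be the increasing bijection with slope $k^{|p|}$ on $I_p$, for $p\in P$. Conjugation by $h_P$ carries $G_{k,1},T_{k,1},F_{k,1}$ onto $G_{k,r},T_{k,r},F_{k,r}$.

The map $h_P$ sends the intervals $I_w$, for $w\in PA^n$, affinely onto the intervals $[jk^{-n},(j+1)k^{-n})$ of $[0,r)$. Taking a common denominator, we see that an element of $G_{k,r}$ has slope $1$ iff for some $n$ it permutes the latter intervals by translations. Hence $h_PS_Ph_P^{-1}=\mathit{lp}G_{k,r}$, and Theorem 3.1 applies.

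(2) A table that permutes $PA^n$ refines to one that permutes $PA^{n+1}$, which gives the "if" part.

Conversely, by the chain rule every $\varphi\in S_P$ satisfies $(h_P'\circ\varphi)\,\varphi'=h_P'$. So if $S_P=S_Q$, the ratio $h_P'/h_Q'$ is invariant under $S_P$. For large $n$ this ratio is constant on each $I_w$ with $w\in PA^n$, and elements of $S_P$ carry any of these intervals onto any other. Thus the ratio is a constant $k^d$, and by symmetry we may assume $d\ge0$. Then $|p|=|q|+d$ whenever $I_p$ meets $I_q$ (for $p \in P$, $q \in Q$). Hence $P\subseteq QA^d$, and equality holds because $P$ is maximal.

(3) By symmetry we may assume that there is $\varphi\in S_Q\setminus S_P$. Write $\varphi=\pi f$ with $\pi\in S_P$ and $f \in F_{k,1}$. Then $f$ lies in $\langle S_P,S_Q\rangle$ and is not the identity. Being increasing, it has infinite order. $\Box$

## 5. Complexity of the factorization

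The tables of the factors can be exponentially larger than the table of $\varphi$ [1, Proposition 3.3]. Formula (1) shows that the factors are nevertheless easy to find from a table.

**Proposition 5.1.** *From a table for $\varphi\in G_{k,1}$ with $m$ entries, one can compute $\pi$ and $f$ in polynomial time, as piecewise affine maps with at most $m$ pieces each.*

**Proof.** List the entries $p_i\mapsto q_i$ with the $p_i$ in dictionary order, and let $s_i=\sum_{j<i}k^{-|q_j|}$. By (1),
$$f(x)=s_i+k^{|p_i|-|q_i|}(x-0.p_i)\ \text{ on } I_{p_i},\qquad \pi(y)=y-s_i+0.q_i\ \text{ on }[s_i,s_{i+1}).$$
If $\ell$ is the length of the longest word in the table, all the coefficients have $O(\ell)$ digits in base $k$. $\Box$

Suppose instead that $\varphi\in V=G_{2,1}$ is given by a circuit that computes a table, on words padded to a common length as in [1, Section 7]. The integral is then a sum of exponentially many terms. This gives the hardness of evaluating $f$, first proved in [1, Theorems 7.15 and 7.16].

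**Theorem 5.2.** *Given a circuit for $\varphi\in V$, it is $\#\mathcal P$-hard to compute $f(1/2)$, where $\varphi=\pi f$ is the factorization of Theorem 3.1. This holds even when the table is an involution of the code $\{0,10,11\}\{0,1\}^n$.*

**Proof.** Let $\beta$ be a boolean formula in $n$ variables, with $N$ satisfying assignments. Computing $N$ from $\beta$ is $\#\mathcal P$-complete [7]. Let $\varphi$ exchange $0z$ and $10z$ for each satisfying assignment $z \in \{0,1\}^n$, and fix the other words of the code. A circuit for $\varphi$ can be built from $\beta$ in polynomial time.

The intervals $I_{0z}$ have length $2^{-n-1}$ and partition $[0,1/2)$. On $I_{0z}$ the slope of $\varphi$ is $1/2$ if $z$ satisfies $\beta$, and $1$ otherwise. By (1),
$$f(1/2)=\frac12-\frac{N}{2^{n+2}},$$
from which $N$ can be read off. $\Box$
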